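\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}\newcommand{\N}{\mathcal N}
\renewcommand{\O}{\mathcal O}\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}\newcommand{\U}{\mathcal U}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ca}{\mathrm C^*}
\newcommand{\dg}{\operatorname{diag}}
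\newcommand{\id}{\operatorname{id}}
\newcommand{\oM}{\operatorname{M}}

\begin{document}

\title[Cancellation of tensor factors]{Cancellation of tensor factors for operator algebras with commutative diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis, Katsoulis and Li proved that analytic operator algebras $\A$, $\B$ with separable $c_0$-isomorphic diagonals are bicontinuously isomorphic if $\A\otimes\D$ and $\B\otimes\E$ are isometrically isomorphic for some algebras $\D$, $\E$ containing the compact operators. We remove analyticity and separability, and obtain a completely isometric isomorphism. We also cancel a much larger class of coefficients, including the Cuntz algebras, which answers a question of theirs. For arbitrary $\ca$-coefficients we classify the tensor products completely. We then determine how far the hypothesis on the diagonal can be relaxed. For diagonal $C_0(X)$, with $X$ second countable, algebras containing the compact operators always cancel if and only if $\check H^2(X;\bbZ)=0$, while $\O_n$, $2\le n<\infty$, always cancels if and only if $X$ is discrete. In particular, stably isomorphic algebras with commutative diagonals need not be isomorphic.
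\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of recovering a non-selfadjoint operator algebra $\A$ from a tensor product $\A\otimes\D$. Dor-On, Eilers and Geffen \cite{DEG} showed that a row-finite graph is determined by the stabilization of its tensor algebra. Kakariadis, Katsoulis and Li \cite[Theorem 2.5]{KKL} then showed that the compact operators $\K$ can be cancelled from any algebra with $c_0$-isomorphic diagonal. Their central result \cite[Theorem 2.12]{KKL} treats coefficient algebras $\D$ and $\E$ that merely contain $\K$. It asserts that if $\A$ and $\B$ are analytic with separable $c_0$-isomorphic diagonals, and $\A\otimes\D$ is isometrically isomorphic to $\B\otimes\E$, then $\A$ and $\B$ are bicontinuously isomorphic and $\dg\D\simeq\dg\E$. The proof depends on rank-one operators, and they ask whether the application to graphs survives when the coefficient is a Cuntz algebra $\O_n$, $1\le n\le\infty$.

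A second problem concerns larger commutative diagonals. Analytic algebras with diagonal $C(X)$, for $X$ compact and contractible, are treated in \cite[Theorem 3.4]{KKL}. Recently Katsoulis, Miao, Wu and Yuan \cite{KMWY} proved cancellation within two families. These are the CSL algebras of multiplicity free lattices, with coefficients containing $\K$, and the semicrossed products of commutative $\ca$-algebras, with coefficients whose diagonals act irreducibly. In their introduction they suggest that stable isomorphism may imply isomorphism for all algebras with commutative diagonals.

For $c_0$-isomorphic diagonals our main result is Theorem~\ref{thm;main}. It assumes neither analyticity nor separability, and it produces an isometric isomorphism between $\A$ and $\B$. It applies to all coefficients for which the relative commutant of the diagonal is selfadjoint and has no non-trivial projections. These include the algebras with irreducibly acting diagonals and all $\ca$-algebras that are not direct sums. In the setting of \cite[Theorem 2.12]{KKL} it shows that $\A$ and $\B$ are \emph{completely} isometrically isomorphic, and that $\D$ and $\E$ themselves are isometrically isomorphic. The question about $\O_n$ has a positive answer (Corollary~\ref{cor;graph}). For $\ca$-algebras $\D$ and $\E$ subject to no hypothesis, Theorem~\ref{thm;class} gives a necessary and sufficient condition for $\A\otimes\D$ and $\B\otimes\E$ to be completely isometrically isomorphic.

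One would like the same theorem for every commutative diagonal $C_0(X)$. This is false, and for second countable $X$ we determine exactly when it holds. For coefficients containing $\K$ the condition is $\check H^2(X;\bbZ)=0$ (Theorem~\ref{thm;H2}). This extends \cite[Theorem 3.4]{KKL} and disproves the suggestion in \cite{KMWY}. For the coefficient $\O_n$, $2\le n<\infty$, the condition is that $X$ be discrete (Theorem~\ref{thm;discrete}). Thus the hypothesis on the diagonals in Theorem~\ref{thm;main} is optimal among separable commutative diagonals. In both cases the algebras in our counterexamples are not even algebraically isomorphic.

From \cite{KKL} we take the ideas of matching minimal central projections, correcting by a diagonal unitary, and compressing by a rank-one projection. The use of intertwiners between irreducible representations of the diagonal is in the spirit of \cite{DK,KMWY}. The role of line bundles for $C_0(X,\K)$ is classical \cite{PR}, and the description of stably isomorphic algebras in Proposition~\ref{prop;line} is close to the Morita theory of Eleftherakis \cite{El}. Lemma~\ref{lem;net} detects a topological obstruction on finite data, as in the theory of almost commuting matrices \cite{EL}.

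Throughout, operator algebras are non-zero, norm closed and non-degenerately represented. As in \cite{KKL,KMWY}, the diagonal $\dg\A=\A\cap\A^*$ is assumed to contain a contractive approximate unit for $\A$. Tensor products are spatial, and direct sums of algebras are $c_0$-sums. We write $\K$ for the compact operators on $\H=\ell^2$, and an algebra \emph{containing $\K$} is understood to act on $\H$. The multiplier algebra $\oM(\A)$ is the idealizer of $\A$, and $\dg\oM(\A)=\oM(\dg\A)$. An isometric isomorphism restricts to a $*$-isomorphism of the diagonals \cite[Lemma 2.1]{KKL}. It also extends to an isometric isomorphism of the multiplier algebras, which we denote by the same letter; see \cite[Section 2.6]{BLM} and \cite[Propositions 2.2 and 2.3]{KMWY}.

\section{Algebras with discrete diagonals}

We use the slice maps $R_\omega=\omega\otimes\id$ and $L_\tau=\id\otimes\tau$. They are defined on $\A\otimes\D$ for all bounded functionals, and on all operators for normal functionals. By the \emph{right} and \emph{left slices} of $T$ we mean the operators $R_\omega(T)$ and $L_\tau(T)$ with $\omega,\tau$ normal. Either family determines $T$. For $T\in\A\otimes\D$, approximation by elementary tensors shows that $\omega\mapsto R_\omega(T)$ is weak*-to-norm continuous on bounded sets. The right slices of $T\in\oM(\A\otimes\D)$ lie in $\oM(\D)$. Indeed, if $(e_\lambda)$ is a positive approximate unit in $\dg\A$, then $R_\omega(T)d=\lim R_\omega(T(e_\lambda\otimes d))$ in norm, and likewise on the other side.

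Our first lemma replaces the analyticity assumption of \cite{KKL}.

\begin{lemma}\label{lem;diag}
Let $\C\simeq C_0(X)$ be a commutative $\ca$-subalgebra of $B(H)$ and let $\D$ be an operator algebra. If the left slices of $T\in B(H)\otimes\D$ lie in $\C$, then $T\in\C\otimes\D=C_0(X,\D)$. Consequently, if $\dg\A$ is commutative, then
\[
\dg(\A\otimes\D)=(\dg\A)\otimes(\dg\D).
\]
\end{lemma}

\begin{proof}
Let $X^+=X\cup\{\infty\}$ be the compact space consisting of the characters of $\C$ and the zero functional. Let $\Omega$ be the weak*-compact set of contractive functionals on $B(H)$ whose restrictions to $\C$ lie in $X^+$. Restriction $\Omega\to X^+$ is a continuous surjection, hence a quotient map. Since $\tau(R_\omega(T))=\omega(L_\tau(T))$, the norm continuous map $\omega\mapsto R_\omega(T)$ factors through a continuous $t\colon X^+\to\D$ with $t(\infty)=0$. Now $t\in C_0(X,\D)$ has the same left slices as $T$, so $T=t$.

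If $T\in\dg(\A\otimes\D)$, then the left slices of $T$ and $T^*$ lie in $\dg\A\simeq C_0(X)$. Hence $T,T^*\in C_0(X,\D)$, that is, $T\in C_0(X,\dg\D)$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{lem;schur}
Let $\rho_1,\rho_2$ be irreducible representations of a $\ca$-algebra $\D$ on $K$, and let $V\subseteq B(H)$ be a closed subspace. Let $\Theta\colon\D\to V\otimes B(K)$ be a bounded linear map with
\[
\Theta(dd')=(1\otimes\rho_1(d))\Theta(d')=\Theta(d)(1\otimes\rho_2(d')),\qquad d,d'\in\D.
\]
If $\Theta\ne0$, then $\rho_1$ and $\rho_2$ are equivalent. If $\rho_1=\rho_2$, then $\Theta=v\otimes\rho_1(\cdot)$ for a unique $v\in V$.
\end{lemma}

\begin{proof}
Let $(e_\lambda)$ be an approximate unit of $\D$ and let $t_\omega$ be a weak* cluster point of $R_\omega(\Theta(e_\lambda))$. Then $R_\omega(\Theta(d))=\rho_1(d)t_\omega=t_\omega\rho_2(d)$, and Schur's lemma gives the first assertion. If $\rho_1=\rho_2$, each $t_\omega$ is a scalar. Choose $d_0$ and $\tau$ with $\tau(\rho_1(d_0))=1$ and put $v=L_\tau(\Theta(d_0))$. Then $t_\omega=\omega(v)$, so $\Theta(d)$ and $v\otimes\rho_1(d)$ have the same right slices.
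\end{proof}

For the rest of this section $\A$ and $\B$ have $c_0$-isomorphic diagonals. That is, $\dg\A\simeq c_0(I)$ and $\dg\B\simeq c_0(J)$ for arbitrary sets $I$ and $J$. Let $(p_i)_{i\in I}$ and $(q_j)_{j\in J}$ be the minimal projections, and put $\A_{ik}=p_i\A p_k$ and $\B_{jl}=q_j\B q_l$. The pairs $(i,k)$ with $\A_{ik}\neq0$ generate an equivalence relation on $I$. For a class $I_0$, the closed span $\A_{I_0}$ of the $\A_{ik}$, $i,k\in I_0$, is called a \emph{component} of $\A$. The algebra $\A$ is the direct sum of its components, and it is \emph{connected} if it has only one.

Suppose first that $\D$ and $\E$ are $\ca$-algebras and $\phi\colon\A\otimes\D\to\B\otimes\E$ is an isometric isomorphism. By Lemma~\ref{lem;diag}, $\phi$ restricts to a $*$-isomorphism $c_0(I,\D)\to c_0(J,\E)$. It therefore induces a bijection of spectra
\[
h\colon J\times\widehat\E\longrightarrow I\times\widehat\D.
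\]
These spectra are partitioned into the sets $J_0\times\{[\pi]\}$ and $I_0\times\{[\rho]\}$, where $J_0$ and $I_0$ are classes. We call these sets \emph{blocks}.

\begin{proposition}\label{prop;blocks}
The map $h$ carries blocks onto blocks. If $h(J_0\times\{[\pi]\})=I_0\times\{[\rho]\}$, then $\A_{I_0}$ and $\B_{J_0}$ are isometrically isomorphic. They are completely isometrically isomorphic if $\phi$ is a complete isometry or if $\pi$ is infinite dimensional.
\end{proposition}

\begin{proof}
Let $\pi$ act on $K$ and put $\Pi=(\id\otimes\pi)\circ\phi$. For each $j\in J$ there are $\sigma(j)\in I$ and an irreducible representation $\rho_j$ of $\D$ on $K$ such that
\begin{equation}\label{eq;coord}
\pi(\phi(c)_j)=\rho_j(c_{\sigma(j)}),\qquad c\in c_0(I,\D).
\end{equation}
Thus $h(j,[\pi])=(\sigma(j),[\rho_j])$. For $a\in\A_{ik}$ and $j,l\in J$, set
\[
\Theta_a^{jl}(d)=(q_j\otimes1)\Pi(a\otimes d)(q_l\otimes1)\in\B_{jl}\otimes B(K).
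\]
By \eqref{eq;coord} this vanishes unless $(i,k)=(\sigma(j),\sigma(l))$, in which case Lemma~\ref{lem;schur} applies to it with $\rho_j,\rho_l$. If $\B_{jl}\ne0$, then some $\Theta_a^{jl}$ is non-zero, because $\phi$ is onto. Hence $\A_{\sigma(j)\sigma(l)}\neq0$ and $[\rho_j]=[\rho_l]$. So $h$ maps each block into a block. The same is true of $h^{-1}$, which proves the first assertion.

Identify $J_0$ with $I_0$ through $\sigma$. Realize $\rho$ on $K$ and choose unitaries $u_j$ with $\rho_j=u_j\rho(\cdot)u_j^*$, $j\in J_0$. Put $U=\sum_{j\in J_0}q_j\otimes u_j$. Since the projection $UU^*$ commutes with the range of $\Pi$, the map $U^*\Pi(\cdot)U$ is a contractive homomorphism. By Lemma~\ref{lem;schur}, for $a\in\A_{ik}$ we have
\begin{equation}\label{eq;psi}
U^*\Pi(a\otimes d)U=\psi(a)\otimes\rho(d),\qquad d\in\D,
\end{equation}
where $\psi(a)\in\B_{ik}$ if $i,k\in I_0$, and $\psi(a)=0$ otherwise. Extend $\psi$ linearly. As $\|\rho\|=1$, formula \eqref{eq;psi} shows that $\psi$ extends to a contractive homomorphism $\A\to\B_{J_0}$, and then \eqref{eq;psi} holds for all $a\in\A$.

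By \eqref{eq;coord}, the same construction applies to $\phi^{-1}$, with $\pi$ and $\rho$ interchanged and $u_i^*$ in place of $u_i$. It gives a contractive homomorphism $\psi'\colon\B\to\A_{I_0}$ such that
\begin{equation}\label{eq;psi2}
(p_i\otimes1)\,(\id\otimes\rho)(\phi^{-1}(b\otimes e))\,(p_k\otimes1)=\psi'(b)\otimes u_i^*\pi(e)u_k
\end{equation}
for $i,k\in I_0$, $b\in\B_{ik}$ and $e\in\E$. For $\tau\in B(K)_*$, the identity
\[
L_\tau\big((q_i\otimes u_i^*)\Pi(T)(q_k\otimes u_k)\big)=\psi\big(p_iL_{\tau\circ\rho}(T)p_k\big)
\]
holds on elementary tensors by \eqref{eq;psi}, and hence for all $T\in\A\otimes\D$. Taking $T=\phi^{-1}(b\otimes e)$ and using \eqref{eq;psi2}, we obtain
\[
\tau(u_i^*\pi(e)u_k)\,b=\tau(u_i^*\pi(e)u_k)\,\psi(\psi'(b)).
\]
So $\psi\psi'$ is the identity on $\B_{J_0}$. By symmetry $\psi'\psi$ is the identity on $\A_{I_0}$. Thus $\psi$ restricts to an isometric isomorphism $\A_{I_0}\to\B_{J_0}$.

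If $\phi$ is a complete isometry, then $\psi$ is completely contractive by \eqref{eq;psi}. Suppose instead that $\dim K=\infty$. Let $[a_{st}]\in M_n(\A)$ and let $\xi_1,\dots,\xi_n\in K$ be orthonormal. By Kaplansky's density theorem there is a net of contractive columns $(c_1,\dots,c_n)^{\mathrm t}$ over $\D$ along which $\rho(c_s)\to\xi_1\xi_s^*$ strongly. The elements $T=\sum a_{st}\otimes c_s^*c_t$ have norm at most $\|[a_{st}]\|$, and $U^*\Pi(T)U\to\sum\psi(a_{st})\otimes\xi_s\xi_t^*$ weakly. Hence $\psi$ is again completely contractive. In either case the same argument applies to $\psi'$.
\end{proof}

For a connected algebra $\C$, let $m_\A(\C)$ be the cardinal number of components of $\A$ that are completely isometrically isomorphic to $\C$. Write $\D^{(m)}$ for the direct sum of $m$ copies of $\D$, with $\D^{(0)}=0$.

\begin{theorem}\label{thm;class}
Let $\A$, $\B$ have $c_0$-isomorphic diagonals and let $\D$, $\E$ be arbitrary $\ca$-algebras. Then $\A\otimes\D$ and $\B\otimes\E$ are completely isometrically isomorphic if and only if
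\[
\D^{(m_\A(\C))}\simeq\E^{(m_\B(\C))}\quad\text{for every connected }\C.
\]
If the tensor products are only isometrically isomorphic, the same condition holds with components counted up to isometric isomorphism.
\end{theorem}

\begin{proof}
The condition is sufficient because $\A\otimes\D\simeq\bigoplus_\C\C\otimes\D^{(m_\A(\C))}$, where $\C$ runs over the isomorphism types of components.

For necessity, in either version, let $I_\C$ and $J_\C$ be the unions of the classes whose components have type $\C$. By Proposition~\ref{prop;blocks}, $h(J_\C\times\widehat\E)=I_\C\times\widehat\D$. Let $I_1\subseteq I_\C$ contain exactly one point of each class in $I_\C$. The ideal $\phi(c_0(I_1,\D))$ of $c_0(J,\E)$ has the form $\bigoplus_{j\in J_\C}q_j\otimes\E_j$ for ideals $\E_j$ of $\E$. Its spectrum $h^{-1}(I_1\times\widehat\D)$ meets each block of $J_\C\times\widehat\E$ exactly once. So for each class $J_0\subseteq J_\C$ the open sets $\widehat{\E_j}$, $j\in J_0$, partition $\widehat\E$. This means that $\E=\bigoplus_{j\in J_0}\E_j$. Summing over the classes gives $c_0(I_1,\D)\simeq\E^{(m_\B(\C))}$.
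\end{proof}

\begin{corollary}\label{cor;cstar}
Let $\D$ and $\E$ be $\ca$-algebras, and let $\simeq$ denote isometric isomorphism.
\begin{itemize}
\item[\textup{(i)}] If $\A$, $\B$ are connected and $\A\otimes\D\simeq\B\otimes\E$, then $\A\simeq\B$ and $\D\simeq\E$.
\item[\textup{(ii)}] The implication $\A\otimes\D\simeq\B\otimes\D\Rightarrow\A\simeq\B$ holds for all $\A$, $\B$ with $c_0$-isomorphic diagonals if and only if $\D^{(m)}\not\simeq\D^{(n)}$ for all distinct cardinals $m,n$.
\end{itemize}
\end{corollary}

\begin{proof}
For the necessity in (ii), take $\A=\bbC^{(m)}$ and $\B=\bbC^{(n)}$. The rest follows from Theorem~\ref{thm;class}.
\end{proof}

We turn to non-selfadjoint coefficients.

\begin{definition}
For an operator algebra $\D$ put $Z_\D=\oM(\D)\cap(\dg\D)'$. We call $\D$ \emph{admissible} if $Z_\D$ is selfadjoint and contains no projections other than $0$ and $1$.
\end{definition}

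If $\dg\D$ acts irreducibly, for instance if $\D$ contains $\K$, then $Z_\D=\bbC1$ and $\D$ is admissible. A $\ca$-algebra is admissible exactly when it is not the direct sum of two non-zero ideals. A unital algebra is also admissible if its diagonal is maximal abelian in it and has connected spectrum.

Suppose that $Z_\E$ is selfadjoint. Then it is the center of $\oM(\dg\E)$. Let $Y$ be the primitive ideal space of $\dg\E$. We recall the following facts from \cite[Section 4.4]{Ped}. The Dauns--Hofmann theorem identifies $Z_\E$ with $C_b(Y)$ in such a way that $ze-z(y)e\in y$ for $e\in\dg\E$ and $y\in Y$. The function $y\mapsto\|e+y\|$ is lower semicontinuous with supremum $\|e\|$. The sets $\{y:\|e+y\|\geq\varepsilon\}$, $\varepsilon>0$, are compact, though not necessarily Hausdorff.

\begin{lemma}\label{lem;central}
Assume that $Z_\E$ is selfadjoint. Let $G\in\oM(\B\otimes\E)$ commute with $1\otimes\dg\E$ and satisfy $G(1\otimes\dg\E)\subseteq\B\otimes\E$. Then there is a continuous $\widehat G\colon Y\to\B$ such that $R_\omega(G)(y)=\omega(\widehat G(y))$ for all normal $\omega$. Moreover,
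\[
\|G\|=\sup_y\|\widehat G(y)\|\qquad\text{and}\qquad G(1\otimes\dg\E)\subseteq\B\otimes\dg\E.
\]
\end{lemma}

\begin{proof}
The right slices of $G$ lie in $Z_\E$. Given $y$, choose $e\in\dg\E$ and a bounded functional $\tau$ on $\E$ with $\tau(y)=\{0\}$ and $\tau(e)=1$. Then $\widehat G(y)=L_\tau(G(1\otimes e))\in\B$ satisfies $\omega(\widehat G(y))=\tau(R_\omega(G)e)=R_\omega(G)(y)$.

For $e\in\dg\E$ the set $\{R_\omega(G)e:\|\omega\|\le1\}$ is totally bounded, since $G(1\otimes e)\in\B\otimes\E$. On the open set $O=\{y:\|e+y\|>1\}$ we have $\sup_O|z|\le\|ze\|$ for $z\in Z_\E$. Hence the functions $R_\omega(G)|_O$, $\|\omega\|\le1$, form a totally bounded, and so equicontinuous, family. Such sets $O$ cover $Y$, so $\widehat G$ is continuous. If $r$ is a finite rank projection, then $(r\otimes1)G(r\otimes1)$ is a matrix over $C_b(Y)$ with value $r\widehat G(y)r$ at $y$. This gives the norm formula.

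Finally let $e\in\dg\E$ be a contraction, let $\varepsilon>0$, and put $Y_0=\{y:\|e+y\|\ge\varepsilon\}$. Cover the compact set $\widehat G(Y_0)$ by finitely many open $\varepsilon$-balls with centers $b_m\in\widehat G(Y_0)$. Choose continuous $f_m\colon\B\to[0,1]$ vanishing off these balls, with $\sum f_m\le1$ and with equality on $\widehat G(Y_0)$. Then
\[
G'=G-\sum_m b_m\otimes(f_m\circ\widehat G)
\]
satisfies the hypotheses of the lemma. The function $g=\|\widehat{G'}(\cdot)\|\in Z_\E$ is at most $\varepsilon$ on $Y_0$ and at most $2\|G\|$ everywhere. By the norm formula, $G'(1\otimes(g+\varepsilon)^{-1})$ is a contraction. Thus
\[
\|G'(1\otimes e)\|\le\|(g+\varepsilon)e\|\le\max\{2\varepsilon,(2\|G\|+\varepsilon)\varepsilon\}.
\]
Since $(G-G')(1\otimes e)\in\B\otimes\dg\E$, the last assertion follows.
\end{proof}

The next proposition reduces admissible coefficients to selfadjoint ones.

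\begin{proposition}\label{prop;reduce}
Let $\D$, $\E$ be admissible and let $\phi\colon\A\otimes\D\to\B\otimes\E$ be an isometric isomorphism. After relabelling, $I=J$ and there are $*$-isomorphisms $\alpha_i\colon\dg\D\to\dg\E$ with
\begin{equation}\label{eq;alpha}
\phi(p_i\otimes d)=q_i\otimes\alpha_i(d),\qquad d\in\oM(\dg\D).
\end{equation}
Furthermore, $\phi(\A\otimes\dg\D)=\B\otimes\dg\E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem;diag}, the center of $\oM(\dg(\A\otimes\D))$ is $\ell^\infty(I,Z_\D)$. Its minimal projections are the $p_i\otimes1$. Hence $\phi$ matches these with the $q_j\otimes1$, which gives \eqref{eq;alpha}.

Fix $a\in\A_{ik}$ of norm one and put $T=\phi(a\otimes1)$. Define
\begin{align*}
W&=\{w\in\oM(\E):\alpha_i(d)w=w\alpha_k(d)\text{ for all }d\in\dg\D\},\\
W'&=\{x\in\oM(\E):\alpha_k(d)x=x\alpha_i(d)\text{ for all }d\in\dg\D\},\\
V&=\{v\in\oM(\D):\alpha_i^{-1}(e)v=v\alpha_k^{-1}(e)\text{ for all }e\in\dg\E\}.
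\end{align*}
The spaces $W$ and $W'$ are $Z_\E$-bimodules, both $WW'$ and $W'W$ lie in $Z_\E$, and $VZ_\D\subseteq V$. By \eqref{eq;alpha},
\[
(1\otimes\alpha_i(d))T=\phi(a\otimes d)=T(1\otimes\alpha_k(d)),
\]
so the right slices of $T$ lie in $W$. Likewise those of $\phi^{-1}(b\otimes1)$, $b\in\B_{ik}$, lie in $V$. For $v\in V$ put $S_v=\phi(p_k\otimes v)$. From $dv=v\,\alpha_k^{-1}(\alpha_i(d))$ we get $(1\otimes\alpha_k(d))S_v=S_v(1\otimes\alpha_i(d))$, so the right slices of $S_v$ lie in $W'$. Lemma~\ref{lem;central} applies to $G_v=TS_v=\phi(a\otimes v)$. Put $g_v=\|\widehat{G_v}(\cdot)\|\in Z_\E$. For $z\in Z_\E$ and $v'=v\alpha_k^{-1}(z)$ we have $G_{v'}=G_v(1\otimes z)$, and therefore
\begin{equation}\label{eq;gv}
g_{v'}=g_v|z|\qquad\text{and}\qquad\|v\alpha_k^{-1}(z)\|=\|g_vz\|.
\end{equation}

\medskip
\noindent\textbf{Claim 1.} \textit{For each $y\in Y$ there is $v\in V$ with $g_v(y)>0$.}

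\smallskip
Let $N$ consist of those $t\in\oM(\D)$ for which
\[
\inf\{\|t\alpha_k^{-1}(z)\|:z\in Z_\E,\ 0\le z\le1,\ z(y)=1\}=0.
\]
The set of such $z$ is closed under products, so $N$ is a closed left ideal. Suppose the claim fails at $y$. Taking $z=\max(0,1-g_v/\varepsilon)$ in \eqref{eq;gv} shows that $V\subseteq N$. For $b\in\B_{ik}$ and $e\in\E$ we have
\[
\phi^{-1}(b\otimes e)=\phi^{-1}(q_i\otimes e)\,\phi^{-1}(b\otimes1).
\]
The first factor lies in $\A\otimes\D$ and the second has right slices in $V$. So the right slices of the product lie in the closed span of $\D V$, and hence in $N$. These products span a dense subspace of $\A_{ik}\otimes\D$, and $\A_{ik}\ne0$. Thus $\D\subseteq N$. But if $e\in\dg\E$ and $e\notin y$, then $\|ez\|\geq\|e+y\|>0$ whenever $z(y)=1$, so $\alpha_k^{-1}(e)\notin N$. This contradiction proves the claim.

\medskip
\noindent\textbf{Claim 2.} \textit{There are nets of finite contractive rows $w_\lambda$ over $W$ and finite contractive columns $x_\lambda$ over $W'$ such that $w_\lambda x_\lambda e\to e$ for all $e\in\dg\E$.}

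\smallskip
Fix $y\in Y$ and $\varepsilon>0$. Take $v$ from Claim 1 and replace it by $v\alpha_k^{-1}((g_v+\delta)^{-1})$ for small $\delta>0$. By \eqref{eq;gv} we then have $\|v\|\le1$ and $g_v(y)>1-\varepsilon$. Choose unit vectors $\xi,\eta$ so that $\omega=\langle\,\cdot\,\xi,\eta\rangle$ satisfies $1-\varepsilon<R_\omega(G_v)(y)\le1$. Let $r$ be a finite rank projection. Expanding in an orthonormal basis of its range gives
\[
R_\omega(T(r\otimes1)S_v)=wx,
\]
where the row $w$ over $W$ and the column $x$ over $W'$ are compressions of the contractions $T$ and $S_v$. For $e\in\dg\E$ we have $S_v(1\otimes e)\in\B\otimes\E$. Hence $\|((1-r)\otimes1)S_v(\xi\xi^*\otimes e)\|\to0$ as $r\uparrow1$, and so $wxe\to R_\omega(G_v)e$ in norm. For large $r$ we therefore have $|1-(wx)(y)|<\varepsilon$.

Now let $Y_0\subseteq Y$ be compact. Choose finitely many such pairs $(w_m,x_m)$ so that the functions $f_m=\max(0,\varepsilon-|1-w_mx_m|)$ have sum $f\geq c>0$ on $Y_0$. Put $h_m=(f_m/\max(f,c))^{1/2}\in Z_\E$. Concatenate the rows $h_mw_m$ into a row $w$, and the columns $x_mh_m$ into a column $x$. These are contractions, because $\sum h_m^2\le1$. Also $wx=\sum h_m^2w_mx_m$ is within $\varepsilon$ of $1$ on $Y_0$. Since the sets $\{y:\|e+y\|\ge\varepsilon\}$ are compact, the claim follows, with $\lambda=(Y_0,\varepsilon)$.

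\medskip
Put $z_\lambda=w_\lambda x_\lambda\in Z_\E$. Then $(w_\lambda-x_\lambda^*)(w_\lambda-x_\lambda^*)^*\le2-z_\lambda-z_\lambda^*$, so $\|e(w_\lambda-x_\lambda^*)\|\to0$ for $e\in\dg\E$. For $w\in W$ this gives
\[
ew=\lim ew_\lambda(x_\lambda w)=\lim ex_\lambda^*(x_\lambda w).
\]
The entries of $x_\lambda w$ lie in the selfadjoint algebra $Z_\E$, so the last limit lies in $\E^*$. We conclude that $(\dg\E)W\subseteq\dg\E$.

For $x\in W'$, Lemma~\ref{lem;central} applies to $(1\otimes x)T$. Hence for $e,e'\in\dg\E$,
\[
(1\otimes e)T(1\otimes e')=\lim_\lambda\sum_m(1\otimes ew_{\lambda,m})\big[(1\otimes x_{\lambda,m})T(1\otimes e')\big]\in\B\otimes\dg\E.
\]
The left side equals $\phi(a\otimes\alpha_i^{-1}(e)\alpha_k^{-1}(e'))$. Thus $\phi(\A\otimes\dg\D)\subseteq\B\otimes\dg\E$, and equality follows by symmetry.
\end{proof}

We can now prove the cancellation theorem.

\begin{theorem}\label{thm;main}
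Let $\A$, $\B$ be operator algebras with $c_0$-isomorphic diagonals, let $\D$, $\E$ be admissible operator algebras, and let $\phi\colon\A\otimes\D\to\B\otimes\E$ be an isometric isomorphism.
\begin{itemize}
\item[\textup{(i)}] The algebras $\A$ and $\B$ are isometrically isomorphic, and $\dg\D\simeq\dg\E$.
\item[\textup{(ii)}] If $\phi$ is a complete isometry, or if $\dg\E$ has an infinite dimensional irreducible representation, then $\A$ and $\B$ are completely isometrically isomorphic.
\item[\textup{(iii)}] If $Z_\D$ and $Z_\E$ consist of scalars, then $\D$ and $\E$ are isometrically isomorphic, and completely isometrically so if $\phi$ is a complete isometry.
\end{itemize}
In particular, all three parts apply when $\D$ and $\E$ contain $\K$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop;reduce}, $\phi$ restricts to an isomorphism $\A\otimes\dg\D\to\B\otimes\dg\E$ satisfying \eqref{eq;alpha}. Fix an irreducible representation $\pi$ of $\dg\E$, infinite dimensional if possible. Then $h(i,[\pi])=(i,[\pi\circ\alpha_i])$. By Proposition~\ref{prop;blocks}, the algebras $\A$ and $\B$ determine the same classes in $I$, and corresponding components are isomorphic in the required sense. Taking direct sums proves (i) and (ii).

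For (iii), compress by one pair $p_i\otimes1$, $q_i\otimes1$. We may thus assume that $\A$ and $\B$ are unital and $\phi(1\otimes\dg\D)=1\otimes\dg\E$. Lemma~\ref{lem;central} applies to $\phi(a\otimes1)$, whose right slices are now scalars. So $\phi(a\otimes1)=\psi(a)\otimes1$ with $\psi(a)\in\B$, and by symmetry $\psi$ is an isometric isomorphism. It follows that $\phi(1\otimes d)$ commutes with $\B\otimes1$ for all $d\in\D$. Its left slices therefore lie in the center $\C$ of $\B$.

Let $\N$ be a maximal ideal of $\B$, and let $f$ be a bounded functional with $f(1)=1$ and $f|_\N=0$. The center of the simple Banach algebra $\B/\N$ is $\bbC1$. Hence $f(bc)=f(b)f(c)$ for $b\in\B$ and $c\in\C$. In particular $f|_\C$ is a character, and it has a norm one extension $f_1$ to $\B$. Define
\[
\theta(d)=R_f(\phi(1\otimes d))=R_{f_1}(\phi(1\otimes d)).
\]
Then $\theta\colon\D\to\E$ is contractive, and completely contractive if $\phi$ is. Testing against normal functionals gives $R_f((b\otimes1)\phi(1\otimes d))=f(b)\theta(d)$. Consequently
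\[
R_f(S\phi(1\otimes d))=R_f(S)\theta(d)\quad(S\in\B\otimes\E),\qquad R_f\circ\phi=\theta\circ R_{f\circ\psi}.
\]
The first identity shows that $\theta$ is multiplicative. The same construction for $\phi^{-1}$, $\psi^{-1}(\N)$ and $f\circ\psi$ gives a contraction $\theta'$ with $R_{f\circ\psi}\circ\phi^{-1}=\theta'\circ R_f$. Both slice maps are surjective, so $\theta'=\theta^{-1}$.
\end{proof}

\begin{remark}
Neither half of admissibility can be omitted. If $\D$ is the algebra of continuous functions on the Cantor set, then $Z_\D$ is selfadjoint and $\bbC^2\otimes\D\simeq\bbC\otimes\D$. If $\D$ is the polydisc algebra in countably many variables, then $Z_\D=\D$ has no non-trivial projections and $A(\mathbb D)\otimes\D\simeq\bbC\otimes\D$.
\end{remark}

The Cuntz algebras $\O_n$, $2\le n\le\infty$, are simple, and $\O_1=C(\mathbb T)$. All of them are therefore admissible, and the next result answers the question at the end of \cite[Section 2]{KKL}.

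\begin{corollary}\label{cor;graph}
Let $\G$, $\G'$ be countable directed graphs with tensor algebras $\T^+(\G)$, $\T^+(\G')$, and let $\D$ be an admissible operator algebra. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\G\simeq\G'$;
\item[\textup{(ii)}] $\T^+(\G)\otimes\D$ and $\T^+(\G')\otimes\D$ are (completely) isometrically isomorphic.
\end{itemize}
If the underlying undirected graphs are connected, the same holds for every $\ca$-algebra $\D$.
\end{corollary}

\begin{proof}
Only (ii)$\Rightarrow$(i) needs proof. The diagonal of $\T^+(\G)$ is the closed span of the vertex projections, and the components of $\T^+(\G)$ correspond to those of $\G$. By Theorem~\ref{thm;main} or Corollary~\ref{cor;cstar}, the tensor algebras are isometrically isomorphic. By a theorem of Katsoulis and Kribs \cite{KK} (see also \cite[Corollary 2.7]{KKL}), countable graphs with bicontinuously isomorphic tensor algebras are isomorphic.
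\end{proof}

\section{Algebras with arbitrary commutative diagonals}

In this section $X$ is a locally compact Hausdorff space. Recall that $\oM(C_0(X,\K))$ consists of the bounded $*$-strongly continuous functions $X\to B(\H)$. When $X$ is second countable, complex line bundles over $X$ are classified by the \v Cech cohomology group $\check H^2(X;\bbZ)$.

\begin{proposition}\label{prop;line}
Let $\A$, $\B$ have commutative diagonals, with $\dg\B=C_0(X)$, and let $\D$, $\E$ contain $\K$. Suppose that $\A\otimes\D$ and $\B\otimes\E$ are isometrically isomorphic. Then $\D$ and $\E$ are unitarily equivalent, and $\A$ is completely isometrically isomorphic to $P(\B\otimes\K)P$ for a norm continuous function $P$ from $X$ to the rank-one projections. If every line bundle over $X$ is trivial, then $\A$ and $\B$ are completely isometrically isomorphic.
\end{proposition}

\begin{proof}
Let $\phi$ be the isomorphism and write $\dg\A=C_0(X')$. By Lemma~\ref{lem;diag}, $\phi$ maps $C_0(X',\dg\D)$ onto $\C=C_0(X,\dg\E)$. If $c\in\C$ is positive and $c\,\C c$ is commutative, then each $c(x)$ has rank at most one. The elements $f\otimes e$, with $f\ge0$ and $e$ a rank-one projection, have this property. Hence such $c$ span a dense subspace of $C_0(X,\K)$, and so $\phi(C_0(X',\K))=C_0(X,\K)$. Passing to the closed ideals generated, we get $\phi(\A\otimes\K)=\B\otimes\K$.

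This restriction is a complete isometry. Indeed, extend it to $\oM(\A\otimes\K)$ and choose isometries $s_1,\dots,s_n\in1\otimes B(\H)$ with orthogonal ranges. Their images are again isometries with orthogonal ranges, and $\|[t_{kl}]\|=\|\sum s_kt_{kl}s_l^*\|$ for any such family.

The irreducible representations of $C_0(X',\K)$ are equivalent to point evaluations. So there are a bijection $h\colon X\to X'$ and unitaries $u_x$ with $\phi(c)(x)=u_xc(h(x))u_x^*$ for $c\in C_0(X',\K)$. For $f\in C_0(X')$ and $d\in\D$, the element $\phi(f\otimes d)$ is then the multiplier $x\mapsto f(h(x))u_xdu_x^*$ of $C_0(X,\K)$. Its left slices lie in $\B\cap\oM(C_0(X))=C_0(X)$. By Lemma~\ref{lem;diag} it belongs to $C_0(X,\E)$. Thus $u_x\D u_x^*\subseteq\E$, and equality holds by symmetry.

Let $e=\eta\eta^*$ be a rank-one projection and put $P=\phi(1\otimes e)$. The function $P(x)=u_xeu_x^*$ is strongly continuous and has rank one, so it is norm continuous. The map $\phi$ carries $\A\otimes e$ onto $P(\B\otimes\K)P$. If the range bundle of $P$ is trivial, it has a continuous unit section $\xi$. Then $v(x)=\xi(x)\eta^*$ defines $v\in\dg\oM(\B\otimes\K)$ with $vv^*=P$ and $v^*v=1\otimes e$. Conjugation by $v$ identifies $\B\otimes e$ with $P(\B\otimes\K)P$.
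\end{proof}

The last assertion covers compact contractible spaces, as in \cite[Theorem 3.4]{KKL}. It also covers compact totally disconnected spaces. In particular it applies to every algebra whose diagonal is an abelian von Neumann algebra, including the CSL algebras of \cite{KMWY}. We next show that its hypothesis is necessary.

\begin{theorem}\label{thm;H2}
Let $X$ be second countable, and let $\A$, $\B$ range over the operator algebras with diagonal isomorphic to $C_0(X)$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\check H^2(X;\bbZ)=0$;
\item[\textup{(ii)}] whenever $\A\otimes\D$ and $\B\otimes\E$ are isometrically isomorphic for some $\D$, $\E$ containing $\K$, the algebras $\A$ and $\B$ are completely isometrically isomorphic;
\item[\textup{(iii)}] whenever $\A\otimes\K$ and $\B\otimes\K$ are completely isometrically isomorphic, $\A$ and $\B$ are isomorphic as complex algebras.
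\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop;line} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii), and let $L$ be a hermitian line bundle over $X$. Fix $x_0\in X$. Let $\A_L$ be the algebra of operators
\[
\bigoplus_{x\in X}\begin{pmatrix}f(x)&s(x)\\0&f(x_0)\end{pmatrix}\quad\text{on}\quad\bigoplus_{x\in X}(L_x\oplus\bbC),
\]
where $f\in C_0(X)$ and $s$ lies in the space $\Gamma_0(L)$ of continuous sections vanishing at infinity. Its diagonal is $C_0(X)$, which contains an approximate unit for $\A_L$. Let $\A_1$ be the algebra obtained from the trivial bundle.

The algebra $\A_L\otimes\K$ consists of the operators
\[
\bigoplus_{x\in X}\begin{pmatrix}1\otimes F(x)&S(x)\\0&F(x_0)\end{pmatrix},\qquad F\in C_0(X,\K),\quad S\in\Gamma_0(L\otimes\K).
\]
The unitary group of $\H$ is contractible in norm \cite{Kui}, so the bundle $L\otimes\H$ is trivial. Let $U_x\colon L_x\otimes\H\to\H$ be a norm continuous unitary trivialization. Fix a unit vector $\xi_0\in L_{x_0}$ and put $u=U_{x_0}(\xi_0\otimes\,\cdot\,)$. Conjugation by $\bigoplus_x(U_x\oplus u)$ replaces the three entries by
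\[
F'(x)=U_x(1\otimes F(x))U_x^*,\qquad U_xS(x)u^*,\qquad uF(x_0)u^*=F'(x_0).
\]
It therefore carries $\A_L\otimes\K$ onto $\A_1\otimes\K$.

By (iii) there is an algebra isomorphism $\psi\colon\A_1\to\A_L$. The square-zero elements are those with $f=0$. So $\psi$ induces an automorphism $\beta$ of the quotient $C_0(X)$, necessarily given by a homeomorphism. It also restricts to a bijection $C_0(X)\to\Gamma_0(L)$ between the spaces of sections, with $\psi(fs)=\beta(f)\psi(s)$. A section $s$ has a zero if and only if $s=fs'$, where $s'$ is a section vanishing at infinity and $f\in C_0(X)$ has a zero; for the forward implication take $f=|s|^{1/2}$. Hence $\psi$ sends a strictly positive element of $C_0(X)$ to a nowhere vanishing section of $L$. Thus $L$ is trivial, and (i) follows.
\end{proof}

For example, there are unital operator algebras with diagonal $C(S^2)$ that are stably isomorphic but not isomorphic.

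With Cuntz algebras as coefficients, a single convergent sequence in $X$ is enough to destroy cancellation. The idea is to place along the sequence finer and finer discretizations of a non-trivial line bundle over the projective unitary group.

Fix $n\geq2$, let $\mu_n$ be the group of $n$-th roots of unity, and put $\varepsilon_N=1/(10nN)$. Let $F_N$ be a maximal subset of $SU(n)$ whose points are at mutual distance at least $\varepsilon_N$ in operator norm. For $s,t\in F_N$ write $s\sim t$ if
\[
\|s-\zeta t\|\le4\varepsilon_N\quad\text{for some }\zeta\in\mu_n.
\]
Distinct points of $\mu_n$ are at distance at least $4/n>8\varepsilon_N$, so this $\zeta$ is unique. We denote it by $\zeta_{st}$. The relation $\sim$ is reflexive and symmetric, and $\zeta_{ss}=1$.

\begin{lemma}\label{lem;net}
Each point of $F_N$ is related to at most $\kappa=n\,9^{2n^2}$ points. There is no function $\lambda\colon F_N\to\bbC\setminus\{0\}$ such that $|\lambda_s/\lambda_t-\zeta_{st}|<1$ whenever $s\sim t$.
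\end{lemma}

\begin{proof}
Comparing volumes in $M_n(\bbC)$, a ball of radius $4\varepsilon_N$ contains at most $9^{2n^2}$ points of $F_N$. This gives the first assertion. Suppose that $\lambda$ exists, and define a continuous function on $SU(n)$ by
\[
\Phi(g)=\sum_{s\in F_N}\sum_{\zeta\in\mu_n}\max\big(0,\,2\varepsilon_N-\|g-\zeta s\|\big)\,\zeta\lambda_s.
\]
Then $\Phi(\omega g)=\omega\Phi(g)$ for $\omega=e^{2\pi i/n}$. Given $g$, some pair $(t,\zeta')$ has a positive coefficient, by maximality of $F_N$. If $(s,\zeta)$ also has one, then $s\sim t$ and $\zeta_{st}=\zeta'/\zeta$, so $|\zeta\lambda_s/(\zeta'\lambda_t)-1|<1$. Hence $\Phi(g)/(\zeta'\lambda_t)$ has positive real part, and $\Phi$ never vanishes.

As $SU(n)$ is connected and simply connected, $\Phi=e^\Psi$ with $\Psi$ continuous, and $\Psi(\omega g)-\Psi(g)$ is a constant $c$ with $e^c=\omega$. Summing over an orbit of $\mu_n$ gives $nc=0$, a contradiction.
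\end{proof}

\begin{theorem}\label{thm;discrete}
Let $X$ be second countable, let $2\le n<\infty$, and let $\A$, $\B$ range over the operator algebras with diagonal isomorphic to $C_0(X)$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $X$ is discrete;
\item[\textup{(ii)}] whenever $\A\otimes\D$ and $\B\otimes\E$ are isometrically isomorphic for some admissible $\D$, $\E$, the algebras $\A$ and $\B$ are isometrically isomorphic;
\item[\textup{(iii)}] whenever $\A\otimes\O_n$ and $\B\otimes\O_n$ are completely isometrically isomorphic, $\A$ and $\B$ are isomorphic as complex algebras.
\end{itemize}
The same holds with $\O_n$ replaced by the UHF algebra $\U=\bigotimes_{N\geq1}M_n(\bbC)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm;main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Both $\O_n$ and $\U\otimes\O_n$ are unital Kirchberg algebras in the UCT class with $(K_0,[1],K_1)\simeq(\bbZ/(n-1),1,0)$. They are therefore isomorphic by the Kirchberg--Phillips theorem \cite[Theorem 4.2.4]{Phi}. So, assuming that $X$ is not discrete, it suffices to construct non-isomorphic algebras $\A_0$, $\A_1$ with diagonal $C_0(X)$ such that $\A_0\otimes\U$ and $\A_1\otimes\U$ are unitarily equivalent.

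Let $S$ be the disjoint union of the sets $F_N$, and let $x_\infty$ be a non-isolated point of the metrizable space $X$. Choose points $x_s$ and continuous functions $h_s\colon X\to[0,1]$, $s\in S$, with $h_s(x_s)=1$. We arrange that the supports of the $h_s$ are compact, pairwise disjoint and miss $x_\infty$, and that each neighbourhood of $x_\infty$ contains all but finitely many of them.

Let $e_{st}$ be the matrix units on $\ell^2(S)$. Put $\pi(f)=\sum_sf(x_s)e_{ss}$ for $f\in C_0(X)$, and
\[
\J=\bigoplus_NB(\ell^2(F_N)),\qquad T_0=\sum_{s\sim t}e_{st},\qquad T_1=\sum_{s\sim t}\zeta_{st}e_{st}.
\]
By Lemma~\ref{lem;net} and the Schur test, an operator matrix supported on $\sim$ whose entries have norm at most $c$ has norm at most $\kappa c$. So $T_0$ and $T_1$ are bounded block diagonal operators. Their diagonal entries equal $1$, so they do not lie in $\J$. Since $\pi(f)-f(x_\infty)1\in\J$, the closed spaces $\N_k=\J+\bbC T_k$ are $\pi(C_0(X))$-bimodules. For $k=0,1$ let $\A_k$ consist of the operators
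\begin{equation}\label{eq;Ak}
f\oplus\begin{pmatrix}\pi(f)&r&r'\\0&\pi(f)&r\\0&0&\pi(f)\end{pmatrix},\qquad f\in C_0(X),\ r\in\J,\ r'\in\N_k,
\end{equation}
on $\ell^2(X)\oplus\ell^2(S)^3$. This is an operator algebra. Its diagonal is $C_0(X)$, which contains an approximate unit for it.

\medskip
\noindent\textbf{Claim 1.} \textit{The algebras $\A_0\otimes\U$ and $\A_1\otimes\U$ are unitarily equivalent.}

\smallskip
Let $\iota_N\colon M_n(\bbC)\to\U$ be the embedding as the $N$-th factor. For $s\in F_N$ write $s=e^{ia_s}$ with $a_s$ selfadjoint, and put $u(x)=\iota_N(e^{ih_s(x)a_s})$ on the support of $h_s$. Put $u(x)=1$ elsewhere. The function $u$ is norm continuous away from $x_\infty$. If $d\in\U$ lies in finitely many factors, it commutes with $u(x)$ for all $x$ near $x_\infty$. Hence $x\mapsto u(x)du(x)^*$ and $x\mapsto u(x)^*du(x)$ are continuous for all $d\in\U$. Conjugation by $u$ is thus an automorphism of $C_0(X,\U)$.

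The unitary $U=\sum_se_{ss}\otimes u(x_s)$ normalizes $\J\otimes\U$. Let $d$ lie in finitely many factors. The operator $U(T_0\otimes d)U^*-T_1\otimes d$ is supported on $\sim$, and for large $N$ its entry at $s\sim t$ in $F_N$ is $\iota_N(st^*-\zeta_{st})d$. Its $N$-th block then has norm at most $4\kappa\varepsilon_N\|d\|$, so the operator lies in $\J\otimes\U$. By continuity this holds for all $d\in\U$. Therefore $U(\N_0\otimes\U)U^*=\N_1\otimes\U$, and the unitary $u\oplus U\oplus U\oplus U$ proves the claim.

\medskip
\noindent\textbf{Claim 2.} \textit{There is no algebra isomorphism $\psi\colon\A_0\to\A_1$.}

\smallskip
In the notation of \eqref{eq;Ak}, the nilpotent elements of $\A_k$ form the ideal $\R_k=\{f=0\}$. The annihilator of $\R_k$ in $\R_k$ is $\{f=0,\ r=0\}\simeq\N_k$, and the quotient of $\R_k$ by it is $\J$. So $\psi$ would induce an automorphism $f\mapsto f\circ\sigma^{-1}$ of $C_0(X)$, with $\sigma$ a homeomorphism, and linear bijections $\psi_1\colon\J\to\J$ and $\psi_2\colon\N_0\to\N_1$. These satisfy
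\[
\psi_m(\pi(f)r\pi(g))=\pi(f\circ\sigma^{-1})\psi_m(r)\pi(g\circ\sigma^{-1}),\qquad m=1,2,
\]
and
\begin{equation}\label{eq;mult}
\psi_2(r_1r_2)=\psi_1(r_1)\psi_1(r_2),\qquad r_1,r_2\in\J.
\end{equation}
A point $x$ is one of the $x_s$ exactly when some non-zero $r\in\J$ satisfies $\pi(f)r=f(x)r$ for all $f$. Hence $\sigma(x_s)=x_{s'}$ for a permutation $s\mapsto s'$ of $S$. Taking $f=h_s$ and $g=h_t$ we obtain
\begin{equation}\label{eq;entries}
\psi_m(e_{ss}re_{tt})=e_{s's'}\psi_m(r)e_{t't'}.
\end{equation}
As $\psi_1$ is bijective, $s$ and $t$ lie in a common set $F_N$ if and only if $s'$ and $t'$ do. In that case $\psi_1(e_{st})=l_{st}e_{s't'}$ with $l_{st}\neq0$.

Every element of $\J$ is a product of two others, so \eqref{eq;mult} gives $\psi_2(\J)=\J$. Hence $\psi_2(T_0)=\gamma(T_1+r)$ with $\gamma\ne0$ and $r\in\J$. Choose $N$ so that the entries of $r$ on $F_N$ have modulus less than $1/3$, and fix $o$ with $o'\in F_N$. For $s'\sim t'$ in $F_N$, apply \eqref{eq;entries} to $T_0$ and \eqref{eq;mult} to $e_{st}=e_{so}e_{ot}$. This gives
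\[
(T_0)_{st}\,l_{so}l_{ot}=\gamma(\zeta_{s't'}+r_{s't'}).
\]
The right side is non-zero, so $(T_0)_{st}=1$. Dividing by the same equation for the pair $(t,t)$, we get
\[
\Big|\frac{l_{so}}{l_{to}}-\zeta_{s't'}\Big|=\frac{|r_{s't'}-\zeta_{s't'}r_{t't'}|}{|1+r_{t't'}|}<1.
\]
The function $\lambda_{s'}=l_{so}$ contradicts Lemma~\ref{lem;net}. This proves the claim and the theorem.
\end{proof}

\begin{remark}
Take $X=[0,1]$ or $X=\mathbb N\cup\{\infty\}$. By Theorem~\ref{thm;H2}, the algebras $\A_0$ and $\A_1$ just constructed are not stably isomorphic, although they become isomorphic after tensoring with $\O_n$. Thus the passage from coefficients containing $\K$ to coefficients with irreducibly acting diagonals, which is possible for semicrossed products \cite{KMWY}, fails for general algebras even over a contractible space.
\end{remark}

Corollary~\ref{cor;cstar} identifies exactly the $\ca$-algebras that cancel from all algebras with $c_0$-isomorphic diagonals. For non-selfadjoint coefficients we have only the sufficient condition of Theorem~\ref{thm;main}. In particular, we do not know whether the disc algebra always cancels.

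\end{document}
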